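\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ratio}{ratio}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Tight Bounds for Truthful Cardinal Approximations to Range Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a truthful-in-expectation mechanism without money can approximate the optimal social welfare when $n$ voters have valuations of range $[0,1]$ for $m$ candidates. For many voters, the best \emph{ordinal} mechanism is known to have approximation ratio $\Theta(m^{-2/3})$. Filos-Ratsikas and Miltersen asked whether general \emph{cardinal} mechanisms can break this barrier. We show that they cannot: for many voters, every truthful mechanism has ratio at most $(3+o(1))m^{-2/3}$. More generally, for all $n$ and $m$ the best ratio is $\Theta(\max\{1/n,(m\min\{m,n\})^{-1/3}\})$. Cardinal information does improve the leading constant. We give a truthful mechanism with ratio at least $(2.408-o(1))m^{-2/3}$, and we show that the best ordinal ratio is $((16/9)^{1/3}+o(1))m^{-2/3}\approx1.211\,m^{-2/3}$. The negative results rest on a structure theorem that needs no regularity assumption. On almost every profile, the election probabilities of an anonymous, neutral, truthful mechanism are within $4/m$ of those of a mechanism that consults a single random voter. The same theorem gives the tight bound $\Theta(1/\sqrt{m\log m})$ for unit-sum valuations, closing a gap left by Bhaskar and Ghosh.
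\end{abstract}

\section{Introduction}

We study approximate social welfare maximization without money in the voting model of Filos-Ratsikas and Miltersen \cite{FM}. There are $n$ voters and $m\ge3$ candidates. Voter $i$ privately holds an injective valuation function $u_i$ on the candidates, scaled to have minimum $0$ and maximum $1$. We write $V_m$ for the set of these functions and treat them as vectors in $\R^m$. A \emph{mechanism} $J$ maps each profile $\bu=(u_1,\dots,u_n)\in V_m^n$ to a lottery $J(\bu)$ in the probability simplex $\Delta_m$. It is \emph{truthful} if
\[ u_i\cdot J(u_i,u_{-i})\ \ge\ u_i\cdot J(u_i',u_{-i}) \]
for all $i$, $\bu$ and $u_i'$. Its \emph{approximation ratio} is
\[ \ratio(J)=\inf_{\bu\in V_m^n}\frac{\sum_i u_i\cdot J(\bu)}{\max_a\sum_i u_i(a)}. \]
A mechanism is \emph{ordinal} if it depends only on the rankings on the ballots. It is \emph{mixed-unilateral} if it is a convex combination of truthful mechanisms that each read one ballot.

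Range voting elects a welfare maximizer, but it is not truthful. Electing a uniformly random candidate is truthful and guarantees a ratio of $1/m$. The main theorem of \cite{FM} raises this to $0.37m^{-3/4}$, and Lee \cite{Lee} raised it to $\Omega(m^{-2/3})$. For many voters, a matching bound of $O(m^{-2/3})$ is proved in \cite{FM} for ordinal and for mixed-unilateral mechanisms. For arbitrary truthful mechanisms, that paper proves only a bound of $0.94$, or $O(\log\log m/\log m)$ if ties are allowed. It ends by asking whether some cardinal mechanism beats $m^{-2/3}$.

Our main result is that none does. For many voters, \emph{every} truthful mechanism has ratio at most $3m^{-2/3}+O(1/m)$ (Theorem~\ref{thm-neg}). The proof uses only profiles without ties, so the bound holds whether or not ties are allowed. The same argument determines the best ratio up to a constant factor for every pair $n,m$ (Corollary~\ref{cor-all}).

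We also give a mechanism that beats all ordinal ones. Apart from components of vanishing weight, it is the following: \emph{pick a voter at random, and use her favorite lottery among those $p$ with $\sum_a p_a^2\le 1/(c\,m^{1/3})$}, where $c=(25\sqrt5/4)^{1/3}>2.408$. Its ratio is at least $(c-o(1))m^{-2/3}$ (Theorem~\ref{thm-pos}). For many voters, the best ordinal ratio is $((16/9)^{1/3}+o(1))m^{-2/3}$ (Theorem~\ref{thm-ord}). So reading the numerical scores leaves the exponent unchanged, but gains a factor of almost two or more.

The negative results come from a statement about the structure of truthful mechanisms (Theorem~\ref{thm-structure}). If $J$ is truthful, anonymous and neutral, then for almost every profile and every candidate $a$,
\[ \Big|J_a(u_1,\dots,u_n)-\frac1n\sum_{i=1}^nJ_a(u_i,\dots,u_i)\Big|\le\frac4m. \]
The key step compares a ballot $u$ with its reflection $-u$. We show that the way in which $J(u,\bv)+J(-u,\bv)$ varies with $u$ does not depend on the other ballots $\bv$.

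\subsection{Background, related research and discussion}

Gibbard \cite{Gibbard} showed that every truthful ordinal mechanism is a mixture of unilateral mechanisms and of \emph{duples}, which choose between two fixed candidates. The $O(m^{-2/3})$ bound of \cite{FM} for ordinal mechanisms relies on this theorem. No such characterization is known in the cardinal case without extra assumptions. Hylland \cite{Hylland} showed that truthfulness and unanimity force a random dictatorship; see also Dutta, Peters and Sen \cite{DPS}. Barber\`a, Bogomolnaia and van der Stel \cite{BBS} constructed cardinal analogues of duples, and showed that twice continuously differentiable truthful mechanisms are mixtures of unilateral ones. Their result is the closest precursor of our structure theorem, and our comparison of mixed derivatives is in its spirit. Smoothness, however, excludes even a majority vote between two candidates. We therefore take derivatives in the sense of distributions, and the interaction between voters need not vanish. We show instead that it has a symmetry which forces it to be small. The description of truthful behavior through subgradients of convex functions is standard \cite{Rochet}.

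Later work calls the inverse of the approximation ratio the \emph{distortion}. A detailed proof of Lee's bound appears in \cite[Section 2.3]{Thesis}. Where the exponent $2/3$ is described as optimal for truthful mechanisms \cite{Lee,EKPS}, the underlying negative result is the one for ordinal mechanisms from \cite{FM}. Without truthfulness, the best ordinal ratio is $\Theta(m^{-1/2})$ \cite{EKPS}.

Much of this literature scales valuations to have sum $1$. For these \emph{unit-sum} valuations, the harmonic rule of Boutilier et al.\ \cite{Boutilier} has ratio $\Omega(1/\sqrt{m\log m})$. Bhaskar, Dani and Ghosh \cite{BDG} observed that it is truthful and proved it optimal among truthful ordinal mechanisms. Bhaskar and Ghosh \cite{BG} studied general cardinal mechanisms and proved the bound $O(1/\sqrt m)$. Theorem~\ref{thm-sum} closes the remaining gap. We know of no earlier negative result for all truthful mechanisms, under either scaling, that goes below $m^{-1/2}$.

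Our hard profiles are variants of those in \cite{FM} and, for unit-sum valuations, \cite{BDG}. What is new is the proof that they are hard for every truthful mechanism. Letting a voter choose from a fixed convex set of lotteries is also a known device \cite{BBS,FT}, and Euclidean balls appear in the hyperspherical mechanisms of \cite{BG}.

\subsection{Organization of paper}

Section~\ref{sec-prel} fixes notation and proves the structure theorem. Section~\ref{sec-many} contains the cardinal mechanism and the negative results for general mechanisms. Section~\ref{sec-ord} determines the leading constant for ordinal mechanisms. Section~\ref{sec-conc} lists open problems.

\section{Preliminaries}\label{sec-prel}

Let $r_{m,n}$ be the supremum of $\ratio(J)$ over truthful mechanisms, and let $r_m=\liminf_{n\to\infty}r_{m,n}$. Define $r^{\mathbf O}_{m,n}$ and $r^{\mathbf O}_m$ in the same way for truthful ordinal mechanisms. For $1\le q\le m$, let $U^q$ be the truthful ordinal mechanism that picks a uniformly random voter and elects a uniformly random one of her top $q$ candidates. We write $e_a$ for the $a$th unit vector, $\one$ for the all-ones vector, and $x_+=\max\{x,0\}$. The position of $a$ in the ranking of $u$ is $\rank_u(a)$, with the favorite in position $1$.

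Let $D\subset\R^m$ be the set of vectors with distinct coordinates. It is open and has full Lebesgue measure. We extend every mechanism to $D^n$ by first mapping each ballot into $V_m$ with a positive affine transformation. The extension of a truthful mechanism is truthful on $D^n$, and it does not change when a ballot is multiplied by a positive number. ``Almost every'' refers to Lebesgue measure.

A mechanism is \emph{anonymous} if it is invariant under permutations of the voters, and \emph{neutral} if it commutes with permutations of the candidates. Averaging over all permutations gives the following.

\begin{lemma}[{\cite[Lemma 1]{FM}}]\label{lem-sym}
For every truthful $J$ there is an anonymous, neutral, truthful $J'$ with $\ratio(J')\ge\ratio(J)$. If $J$ is ordinal, then so is $J'$.
\end{lemma}

We write $J(u,\bv)$ for the outcome when a given voter reports $u$ and the others report $\bv\in D^{n-1}$.

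\begin{lemma}\label{lem-menu}
Let $J$ be truthful, and put $F_\bv(u)=\sup_{u'\in D}u\cdot J(u',\bv)$ for $u\in\R^m$.
\begin{enumerate}
\item[(a)] For every $\bv$ and almost every $u$, the map $J(\cdot,\bv)$ is continuous at $u$ and $J(u,\bv)=\nabla F_\bv(u)$.
\item[(b)] $J_a(u,\bv)$ is nondecreasing in the coordinate $u(a)$.
\item[(c)] $J$ and $(u,\bv)\mapsto F_\bv(u)$ are Lebesgue measurable.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $F_\bv$ is finite and convex. Truthfulness says that $F_\bv(u)=u\cdot J(u,\bv)$ on $D$, so $J(u,\bv)$ is a subgradient of $F_\bv$ at $u$. Subgradients are monotone, which gives (b). A finite convex function is differentiable almost everywhere, and any choice of subgradients is continuous at a point of differentiability \cite[Sections 24 and 25]{Rockafellar}. This gives (a).

We prove (c) by induction on $n$, the case of no voters being trivial. Let $Q$ be a countable dense subset of $D$. Since $u\cdot J(q,\bv)\ge F_\bv(q)-\|u-q\|_\infty$, we have $F_\bv(u)=\sup_{q\in Q}u\cdot J(q,\bv)$. Each $J(q,\cdot)$ is a truthful mechanism for $n-1$ voters, and so is measurable. Hence $F$ and its one-sided partial derivatives in $u$ are measurable. The function $J_a$ lies between the left and right derivatives in direction $e_a$, and these agree almost everywhere by Fubini's theorem.
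\end{proof}

Given a truthful $J$, let $K$ be the closed convex hull of its range, and define
\[ h(u)=\max_{p\in K}u\cdot p,\qquad \Phi(u)=J(u,\dots,u),\qquad L(\bu)=\frac1n\sum_{i=1}^n\Phi(u_i). \]

\begin{lemma}\label{lem-unan}
Let $J$ be truthful.
\begin{enumerate}
\item[(a)] $u\cdot\Phi(u)=h(u)$ for all $u\in D$. In particular, $L$ is truthful and mixed-unilateral.
\item[(b)] For almost every $u$, the map $J$ is continuous at $(u,\dots,u)$.
\item[(c)] As $t\to\infty$, we have $\Phi_a(u+te_a)\to\max_{p\in K}p_a$ and $\Phi_a(u-te_a)\to\min_{p\in K}p_a$.
\item[(d)] If $J$ is neutral, then $\Phi_a(u)\le1/\rank_u(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Start from any profile and change the ballots to $u$ one at a time. By truthfulness, no step decreases $u\cdot J$.

(b) Start from $(u,\dots,u)$ and change the $i$th ballot to $u+w_i$, for $i=1,\dots,n$ in turn. Step $i$ does not decrease $(u+w_i)\cdot J$, so it decreases $u\cdot J$ by at most $2\|w_i\|_\infty$. Thus, as all $w_i$ tend to $0$, every limit point of $J(u+w_1,\dots,u+w_n)$ maximizes $u\cdot p$ over $K$. The maximizer is unique wherever $h$ is differentiable.

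(c) By (a), $(u/t\pm e_a)\cdot\Phi(u\pm te_a)=h(u/t\pm e_a)$, which tends to $h(\pm e_a)$.

(d) The set $K$ is invariant under permutations of coordinates. If $u(b)>u(a)$ and $\Phi_b(u)<\Phi_a(u)$, then exchanging these two probabilities contradicts (a). So each candidate ranked above $a$ has probability at least $\Phi_a(u)$.
\end{proof}

\subsection{Reflected ballots}

By Lemma~\ref{lem-menu}(c), a truthful $J$ is a bounded measurable function on $(\R^m)^n$, up to a null set. We write $\partial_{i,b}$ for the derivative with respect to $u_i(b)$ in the sense of distributions. We use three standard facts; see \cite[Chapters 3 and 6]{Hormander}.
\begin{itemize}
\item A distribution annihilated by a linear vector field is invariant under the flow of that field.
\item A distribution can be composed with a surjective linear map, and the chain rule holds. The preimage of a null set under such a map is null.
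\item A locally integrable $f(x,y)$ with $\nabla_xf=0$ agrees almost everywhere with a function of $y$.
\end{itemize}

By Lemma~\ref{lem-menu}, $J$ is a gradient with respect to each ballot. It is also invariant under positive scaling of each ballot. Therefore, for all voters $i$ and candidates $a,b$,
\begin{equation}\label{eq-basic}
\partial_{i,b}J_a=\partial_{i,a}J_b\qquad\text{and}\qquad\sum_cu_i(c)\,\partial_{i,c}J_a=0.
\end{equation}

\begin{lemma}\label{lem-shear}
Let $J$ be truthful and $i\ne j$. For every real $\lambda$, the distribution $\partial_{i,b}J_a$ is invariant under the shear that replaces $u_j$ by $u_j+\lambda u_i$.
\end{lemma}
\begin{proof}
Apply the first identity of (\ref{eq-basic}) to voter $j$ and then to voter $i$:
\[ \partial_{j,c}\partial_{i,b}J_a=\partial_{i,b}\partial_{j,a}J_c=\partial_{j,a}\partial_{i,c}J_b. \]
Multiplication by $u_i(c)$ commutes with $\partial_{j,a}$. So the second identity gives
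\[ \sum_cu_i(c)\,\partial_{j,c}\big(\partial_{i,b}J_a\big)=\partial_{j,a}\Big(\sum_cu_i(c)\,\partial_{i,c}J_b\Big)=0. \]
The shears are the flow of the vector field $\sum_cu_i(c)\partial_{j,c}$.
\end{proof}

The next lemma expresses $\Phi$ through the responses of single voters. For $\bw\in(\R^m)^n$, put $\bw^{(i)}=(w_j-w_i)_{j\ne i}$.

\begin{lemma}\label{lem-split}
Let $J$ be truthful and anonymous. For almost every $\bw$, the map
\[ u\ \mapsto\ \Phi(u)-\sum_{i=1}^nJ(u,\bw^{(i)}) \]
is constant almost everywhere.
\end{lemma}
\begin{proof}
Let $\pi_0(u,\bw)=(u+w_1,\dots,u+w_n)$. Let $\pi_i(u,\bw)$ be obtained from $\pi_0(u,\bw)$ by subtracting the $i$th ballot from each of the other ballots. Its $i$th ballot is $u+w_i$, and the others form $\bw^{(i)}$. All these maps are linear and surjective. Put $G=J\circ\pi_0-\sum_{i=1}^nJ\circ\pi_i$. By the chain rule,
\[ \frac{\partial G_a}{\partial u(b)}=\sum_{i=1}^n\Big((\partial_{i,b}J_a)\circ\pi_0-(\partial_{i,b}J_a)\circ\pi_i\Big). \]
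Each term vanishes, by $n-1$ applications of Lemma~\ref{lem-shear}. So $G(u,\bw)$ agrees almost everywhere with a function of $\bw$. The same is then true, for each positive integer $t$, of
\[ G(u,\bw/t)=J(u+w_1/t,\dots,u+w_n/t)-\sum_{i=1}^nJ(u+w_i/t,\ \bw^{(i)}). \]
Here we used that the scale of a ballot does not matter. Now let $t\to\infty$, and apply Lemma~\ref{lem-unan}(b) to the first term and Lemma~\ref{lem-menu}(a) to the others.
\end{proof}

\begin{lemma}\label{lem-reflect}
Let $J$ be truthful and anonymous. There is a function $C$ such that, for almost every $(u,\bv)$,
\begin{equation}\label{eq-reflect}
J(u,\bv)+J(-u,\bv)=\frac{\Phi(u)+\Phi(-u)}{n}+C(\bv).
\end{equation}
\end{lemma}
\begin{proof}
The case $n=1$ is trivial. Otherwise, fix $j\ne1$ and let $T_{abc}=\partial_{1,b}\partial_{j,c}J_a$. We display only its arguments $(u_1,u_j)$.

By (\ref{eq-basic}), $T_{abc}$ is symmetric in $a,b$ and in $a,c$, and hence also in $b,c$. Together with anonymity, this gives
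\[ T_{abc}(u_1,u_j)=T_{acb}(u_j,u_1)=T_{abc}(u_j,u_1). \]
The shear $u_j\mapsto u_j+\lambda u_1$ commutes with $\partial_{j,c}$, so it preserves $T_{abc}$ by Lemma~\ref{lem-shear}. Likewise, so does the shear $u_1\mapsto u_1+\lambda u_j$. Since
\[ \begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&0\end{pmatrix}, \]
we obtain
\[ T_{abc}(u_1,u_j)=T_{abc}(u_j,-u_1)=T_{abc}(-u_1,u_j). \]

Let $R(u,\bv)=J(u,\bv)+J(-u,\bv)$. Then $\partial_{1,b}\partial_{j,c}R_a=T_{abc}(u_1,u_j)-T_{abc}(-u_1,u_j)=0$ for every $j\ne1$, so $\nabla_uR$ does not depend on $\bv$. Let $A(u)$ be the average of $R(u,\cdot)$ over a fixed cube. Then $\nabla_u(R-A)=0$, so $R(u,\bv)=A(u)+B(\bv)$ almost everywhere for some function $B$.

It remains to identify $A$. Choose $\bw$ for which Lemma~\ref{lem-split} holds and for which $R(\cdot,\bw^{(i)})=A+B(\bw^{(i)})$ almost everywhere, for all $i$. Almost every $\bw$ will do. Adding the conclusion of Lemma~\ref{lem-split} at $u$ and at $-u$ shows that $\Phi(u)+\Phi(-u)-nA(u)$ is constant almost everywhere.
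\end{proof}

\subsection{Reduction to mixed-unilateral mechanisms}

Identity (\ref{eq-reflect}) is useful because every candidate is in the lower half of one of the rankings $u$ and $-u$, and $\Phi$ gives such a candidate little probability.

\begin{lemma}\label{lem-incr}
Let $J$ be truthful, anonymous and neutral, and fix a candidate $a$. For almost every $(u,\bv,t)$ with $t>0$,
\[ J_a(u+te_a,\bv)-J_a(u,\bv)\ \ge\ \frac1n\Big(\Phi_a(u+te_a)-\Phi_a(u)-\frac4m\Big). \]
\end{lemma}
\begin{proof}
By Fubini's theorem, for almost every $\bv$ and almost every line parallel to $e_a$, almost every point of the line lies in $D$ and satisfies (\ref{eq-reflect}). Call such points \emph{good}. It suffices to treat good points $u$ and $u'=u+te_a$ on such a line. Put $r=\lceil m/2\rceil$.

If $\rank_{u'}(a)\ge r$, then $\Phi_a(u')\le2/m$ by Lemma~\ref{lem-unan}(d). The right-hand side is then negative, and the claim follows from Lemma~\ref{lem-menu}(b).

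Suppose $\rank_{u'}(a)<r$. If $\rank_u(a)\le r$, let $z=u$. Otherwise, let $z$ be a good point between $u$ and $u'$ with $\rank_z(a)=r$. Such a point exists because the points of that rank form a nonempty open interval. In both cases $\rank_{-z}(a)\ge m+1-r>m/2$, so Lemma~\ref{lem-unan}(d) gives
\[ \Phi_a(z)\le\Phi_a(u)+\frac2m\qquad\text{and}\qquad\Phi_a(-z)\le\frac2m. \]
Subtracting (\ref{eq-reflect}) at $z$ from (\ref{eq-reflect}) at $u'$ yields
\[ J_a(u',\bv)-J_a(z,\bv)=\big[J_a(-z,\bv)-J_a(-u',\bv)\big]+\frac{\Phi_a(u')+\Phi_a(-u')-\Phi_a(z)-\Phi_a(-z)}{n}. \]
By Lemma~\ref{lem-menu}(b), the bracket is nonnegative and $J_a(z,\bv)\ge J_a(u,\bv)$. Since $\Phi_a(-u')\ge0$, the claim follows.
\end{proof}

\begin{theorem}\label{thm-structure}
Let $J$ be truthful, anonymous and neutral. For almost every $\bu\in D^n$ and every candidate $a$,
\begin{equation}\label{eq-structure}
|J_a(\bu)-L_a(\bu)|\le\frac4m.
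\end{equation}
\end{theorem}
\begin{proof}
Put $N=J_a-L_a$, and let $\bu^t$ be the profile obtained from $\bu$ by adding $te_a$ to every ballot. Lemma~\ref{lem-incr} says that, outside a null set, adding $te_a$ with $t>0$ to one ballot decreases $N$ by at most $4/(mn)$. Apply this to the $n$ ballots in turn. Each intermediate pair of a profile and $t$ is the image of $(\bu,t)$ under an invertible linear map, so the exceptional sets remain null. Hence, for almost every $\bu$ and almost every $t>0$,
\[ N(\bu^{-t})-\frac4m\ \le\ N(\bu)\ \le\ N(\bu^t)+\frac4m. \]
All values of $J$ lie in $K$. So Lemma~\ref{lem-unan}(c) gives $\limsup_{t\to\infty}N(\bu^t)\le0$ and $\liminf_{t\to\infty}N(\bu^{-t})\ge0$. Let $t\to\infty$.
\end{proof}

Call a profile \emph{regular} if (\ref{eq-structure}) holds at it for all $a$. Every nonempty open subset of $D^n$ contains a regular profile, and normalizing the ballots preserves regularity.

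\section{Mechanisms and negative results for the case of many candidates}\label{sec-many}

We begin with the positive result. For a fixed profile in $V_m^n$, let $\E$ denote the average over a uniformly random voter, whose ballot we call $u$. We measure welfare per voter. Let $a^*$ be an optimal candidate, and put
\[ s=\E\,u(a^*),\qquad \bar W=\frac{\E\|u\|_1}{m}. \]
Thus $s\le1$ is the optimal welfare, and $\bar W\ge1/m$ is the welfare of $U^m$. The following lemma is a short form of the dichotomy used in the proof of \cite[Theorem 3]{FM}.

\begin{lemma}\label{lem-top}
For $1\le q\le m$, either $\bar W/s\ge q/(2m)$, or $U^q$ elects $a^*$ with probability at least $s/(2q)$.
\end{lemma}
\begin{proof}
Let $f$ be the fraction of voters who rank $a^*$ among their top $q$. Every other voter has $u(a^*)\le\|u\|_1/q$, so $s\le f+m\bar W/q$. One of the two terms is at least $s/2$, and $U^q$ elects $a^*$ with probability $f/q$.
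\end{proof}

For real $1<k<m$, let $B^k$ be the mechanism that picks a uniformly random voter and uses her favorite lottery in
\[ P_k=\Big\{p\in\Delta_m:\ \sum_ap_a^2\le1/k\Big\}. \]
It is truthful because $P_k$ does not depend on the ballots. The next lemma shows that a voter with small total valuation leaves almost all the probability spread uniformly, while still favoring the candidates she likes.

\begin{lemma}\label{lem-ball}
Let $u\in V_m$ and $x=\|u\|_1/k$. The maximizer of $u\cdot p$ over $P_k$ can be written as $p=p'+(1-\|p'\|_1)\one/m$ with $p'\ge0$, where
\begin{enumerate}
\item[(a)] $\|p'\|_1\le\min\{1,\ 2\|u\|_1/\sqrt k\}$;
\item[(b)] $kp'_a\ge\sqrt{1-k/m}\cdot u(a)/\sqrt x$ whenever $u(a)>x$ or $\|u\|_1<\sqrt k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The uniform lottery satisfies the quadratic constraint strictly, and the point mass on the favorite violates it. So the Karush--Kuhn--Tucker conditions give $\lambda>0$ and $\theta\in\R$ with
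\[ p_a=(u(a)-\theta)_+/\lambda\qquad\text{and}\qquad\sum_ap_a^2=1/k. \]

Suppose $\theta<0$, and take $p'=u/\lambda$. Then $p-p'$ is a positive multiple of $\one$. With $\bar u=\|u\|_1/m$ we have $p-\one/m=(u-\bar u\one)/\lambda$, and so
\[ \|u-\bar u\one\|_2^2=\lambda^2(1/k-1/m). \]
The left side is at least $1/2$, because $u$ takes the values $0$ and $1$. It is at most $\|u\|_2^2\le kx$. Hence $1/\lambda\le\sqrt{2/k}$ and $k/\lambda\ge\sqrt{(1-k/m)/x}$, which give (a) and (b).

Suppose $\theta\ge0$, and take $p'=p$. The favorite has probability $(1-\theta)/\lambda\le1/\sqrt k$, and $(u(a)-\theta)_+\le(1-\theta)u(a)$. So $p_a\le u(a)/\sqrt k$ for all $a$. Summing gives $\|u\|_1\ge\sqrt k$, which proves (a) and leaves only the case $u(a)>x$ of (b). By the Cauchy--Schwarz inequality, the support of $p$ has at least $k$ elements. Summing $u(b)=\theta+\lambda p_b$ over the support gives $x\ge\theta+\lambda/k$. So for $1\ge u(a)>x$,
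\[ kp_a=\frac{u(a)-\theta}{\lambda/k}\ \ge\ \frac{u(a)}{\theta+\lambda/k}\ \ge\ \frac{u(a)}{x}\ \ge\ \frac{u(a)}{\sqrt x}. \qedhere \]
\end{proof}

\begin{theorem}\label{thm-pos}
Let $c=(25\sqrt5/4)^{1/3}$, $k=cm^{1/3}$, $\eta=1/\ln m$ and $q=\lceil6m^{1/3}/\eta\rceil$. For large $m$, the truthful mechanism
\[ J=(1-2\eta)B^k+\eta\,U^q+\eta\,U^m \]
satisfies $\ratio(J)\ge(c-o(1))m^{-2/3}$. The $o(1)$ term tends to $0$ as $m\to\infty$, uniformly in $n$.
\end{theorem}
\begin{proof}
Since $c<3$, it suffices to consider a profile on which $J$ has ratio less than $3m^{-2/3}$. Then $\eta\bar W/s<3m^{-2/3}\le\eta q/(2m)$. So the second alternative of Lemma~\ref{lem-top} holds, and therefore $\eta s/(2q)<3m^{-2/3}$. This gives $s=O(m^{-1/3}\eta^{-2})$, and hence
\begin{equation}\label{eq-small}
\E\|u\|_1=m\bar W<3m^{1/3}s/\eta=O(\ln^3m)=o(\sqrt k).
\end{equation}

Call a voter \emph{light} if $\|u\|_1<\sqrt k$, and \emph{heavy} otherwise. Put $x=\|u\|_1/k$. Let $\tilde x=0$ for a light voter and $\tilde x=x$ for a heavy one, and let $\xi=\E\tilde x/s$. By (\ref{eq-small}), a $1-o(1)$ fraction of the voters are light. Each of them has $\|u\|_1\ge1$, so
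\begin{equation}\label{eq-avg}
m\bar W\ge1-o(1)+ks\xi.
\end{equation}

Let $p'$ be as in Lemma~\ref{lem-ball}, and put $t=u(a^*)$. We claim that for every voter,
\begin{equation}\label{eq-voter}
kp'_{a^*}\ \ge\ \sqrt{1-k/m}\cdot\frac{c^3}{4}\cdot\frac{(t-\tilde x)_+^2}{t},
\end{equation}
where the right side is read as $0$ if $t=0$. For a light voter, $1/\sqrt x>k^{1/4}\ge c^3/4$ when $m$ is large, so Lemma~\ref{lem-ball}(b) gives the claim. For a heavy voter, we may assume $x<t\le1$. The maximum of $\sqrt x(1-x)^2$ on $[0,1]$ is attained at $x=1/5$ and equals $16/(25\sqrt5)=4/c^3$. Hence
\[ \frac1{\sqrt x}\ge\frac{c^3}{4}(1-x)^2\ge\frac{c^3}{4}(1-x/t)^2, \]
and Lemma~\ref{lem-ball}(b) again gives the claim.

By the Cauchy--Schwarz inequality, $\E[(t-\tilde x)_+^2/t]\ge(\E(t-\tilde x)_+)^2/s\ge s(1-\xi)_+^2$. The welfare of $B^k$ is at least $(1-\E\|p'\|_1)\bar W+s\,\E p'_{a^*}$, and $\E\|p'\|_1=o(1)$ by (\ref{eq-small}) and Lemma~\ref{lem-ball}(a). So by (\ref{eq-avg}) and (\ref{eq-voter}), the ratio of $J$ on this profile is at least $1-o(1)$ times
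\[ \frac{k\xi}{m}+\frac1{ms}+\frac{c^3s(1-\xi)_+^2}{4k}\ \ge\ \frac{k\xi}{m}+\sqrt{\frac{c^3}{km}}\,(1-\xi)_+\ =\ cm^{-2/3}\big(\xi+(1-\xi)_+\big)\ \ge\ cm^{-2/3}. \qedhere \]
\end{proof}

We turn to the main negative result. A voter with a $0/1$ ballot \emph{approves} the candidates to which she gives $1$. To \emph{deal} a set of candidates is to list them cyclically and give each voter in turn as many consecutive entries as she needs. Then any two candidates of the set are dealt equally often, up to a difference of one.

\begin{theorem}\label{thm-neg}
For all $m\ge3$ and $n\ge1$, and all integers $1\le g\le n$ and $0\le k\le m-2$,
\begin{equation}\label{eq-neg}
r_{m,n}\ \le\ \frac5m+\frac{g}{n(k+1)}+\frac1g\Big\lceil\frac{n+gk}{m-1}\Big\rceil.
\end{equation}
In particular, $r_{m,n}\le3m^{-2/3}+O(1/m+m^{1/3}/n)$ for $n\ge m$, and $r_m\le3m^{-2/3}+O(1/m)$.
\end{theorem}
\begin{proof}
Let $J$ be truthful. By Lemma~\ref{lem-sym}, we may assume that it is anonymous and neutral. Consider the following $0/1$ profile.
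\begin{itemize}
\item Each of $g$ \emph{special} voters approves candidate $m$ and $k$ other candidates.
\item Each of the remaining voters approves one candidate other than $m$.
\end{itemize}
The approvals of candidates $1,\dots,m-1$ are dealt. Candidate $m$ has total valuation $g$, and every other candidate has total valuation at most $\lceil(n+gk)/(m-1)\rceil$.

This profile lies in the closure of the open set of profiles in $D^n$ where the special voters rank $m$ in position $k+1$ and the other voters rank it last. Each of its ballots has minimum $0$ and maximum $1$. So it is a limit of regular profiles $\bu\in V_m^n$ with those ranks. For each such $\bu$, Lemma~\ref{lem-unan}(d) gives
\[ J_m(\bu)\ \le\ \frac4m+L_m(\bu)\ \le\ \frac4m+\frac1m+\frac g{n(k+1)}. \]
The ratio of $J$ on $\bu$ is at most $J_m(\bu)$ plus the quotient of the largest welfare of another candidate by the welfare of $m$. Passing to the limit proves (\ref{eq-neg}).

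For $n\ge m$, take $g=\lceil nm^{-1/3}\rceil$ and $k=\lfloor m^{1/3}\rfloor$. Then (\ref{eq-neg}) is at most
\begin{equation}\label{eq-many}
\frac5m+m^{-2/3}+\frac{m^{-1/3}}{n}+\frac{2m^{1/3}}{m-1}+\frac{m^{1/3}}{n},
\end{equation}
which gives the remaining claims.
\end{proof}

\begin{corollary}\label{cor-all}
For all $m\ge3$ and $n\ge1$, put $\nu=\min\{m,n\}$ and $\rho=\max\{1/n,\ (m\nu)^{-1/3}\}$. Then
\[ \rho/6\ \le\ r^{\mathbf O}_{m,n}\ \le\ r_{m,n}\ \le\ 19\rho. \]
\end{corollary}
\begin{proof}
For the lower bound, take $J=(U^1+U^q+U^m)/3$ with $q=\lceil(m^2/\nu)^{1/3}\rceil$. The welfare of $U^1$ is at least $1/n$, and that of $U^m$ is at least $1/m$. In particular, $\ratio(J)\ge1/(3n)$. Under the first alternative of Lemma~\ref{lem-top}, the ratio is at least $q/(6m)\ge(m\nu)^{-1/3}/6$. Under the second, it is at least
\[ \frac13\Big(\frac1{\nu s}+\frac s{2q}\Big)\ \ge\ \frac13\sqrt{\frac2{\nu q}}\ \ge\ \frac{(m\nu)^{-1/3}}3. \]

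For the upper bound with $n\ge m$, the expression (\ref{eq-many}) is at most $11\rho$. For $n<m$, use (\ref{eq-neg}) with $g=\min\{n,\lceil(mn)^{1/3}\rceil\}$ and $k=\lfloor(m-2)/g\rfloor$. The first term is at most $5\rho$. Since $k+1\ge m/(3g)$, the second is at most $3g^2/(mn)\le12\rho$. Since $n+gk\le2(m-1)$, the third is at most $2/g\le2\rho$.
\end{proof}

The structure theorem does not depend on how ballots are scaled. We illustrate this with unit-sum valuations, for which the approximation ratio is defined over nonnegative ballots with $\|u_i\|_1=1$. The following bound matches the guarantee of the harmonic rule \cite{Boutilier,BDG}.

\begin{theorem}\label{thm-sum}
For unit-sum valuations and $n\ge m$, every truthful mechanism has approximation ratio $O(1/\sqrt{m\log m})$.
\end{theorem}
\begin{proof}
Every $u\in D$ has exactly one positive affine image with minimum $0$ and sum $1$. Restricting the mechanism to such ballots therefore defines a truthful mechanism $J$ on $D^n$. Averaging as in Lemma~\ref{lem-sym}, we may assume that $J$ is anonymous and neutral. We may also assume that $m$ is large.

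The function $h$ is symmetric and nondecreasing in each coordinate. Let $h_j$ be its value on the indicator vector of a set of size $j$, and put $\delta_j=h_{j+1}-h_j\ge0$. Then $\sum_j\delta_j\le1$. For $\ell=\lfloor\sqrt{m/\ln m}\rfloor$ we have $\sum_{j=1}^{\ell}1/j\ge(\ln m)/4$. So some $1\le k\le\ell$ satisfies $\delta_k\le4/(k\ln m)$.

Let $g=\lceil nk\sqrt{(\ln m)/m}\rceil\le n$. Each of $g$ special voters has a ballot proportional to $z=\one_S+e_m/2$, where $\one_S$ is the indicator vector of a set $S\subseteq\{1,\dots,m-1\}$ of size $k$. These sets are dealt. Each other voter has a ballot $e_a$ with $a<m$, and these candidates are dealt too. After scaling to sum $1$, candidate $m$ has total valuation $g/(2k+1)$. Every other candidate has total valuation at most $2n/(m-1)+2=O(n/m)$.

Approach this profile by regular profiles in which the voters who are not special rank $m$ last. By Lemma~\ref{lem-unan}(a), $\Phi(u)$ is a subgradient of $h$ at $u$. So as $u\to z$,
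\[ \tfrac12\Phi_m(u)\ \le\ h(u+e_m/2)-h(u)\ \longrightarrow\ h_{k+1}-h(z)\ \le\ \delta_k. \]
In the limit, the probability of electing $m$ is therefore at most $5/m+2\delta_kg/n$. The ratio is at most
\[ \frac5m+\frac{8g}{nk\ln m}+O\Big(\frac{nk}{mg}\Big)=O\Big(\frac1{\sqrt{m\ln m}}\Big). \qedhere \]
\end{proof}

\section{Mechanisms and negative results for the ordinal case}\label{sec-ord}

We now determine the leading constant for ordinal mechanisms. It is about half the constant of Theorem~\ref{thm-pos}. We keep the notation $\E$, $a^*$, $s$ and $\bar W$ for the positive part.

\begin{theorem}\label{thm-ord}
Let $c_0=(16/9)^{1/3}$. Then $r^{\mathbf O}_m=(c_0+o(1))m^{-2/3}$ as $m\to\infty$.
\end{theorem}
\begin{proof}
\emph{The mechanism.} Let $\beta=2/3$ and $\rho_0=c_0m^{-2/3}$, and define
\[ f(y)=\frac m{4\beta}\Big(\rho_0-\frac{\beta y}m\Big)_+^2. \]
This function is convex and nonincreasing, with $f(0)=O(m^{-1/3})$ and $\int_0^\infty f=c_0^3/(12\beta^2)=1/3$. Pick a uniformly random voter, and elect her $j$th candidate with probability proportional to $\beta/m+f(j-1)$. The weights are nonincreasing in $j$, so the mechanism is truthful. They sum to at most $1+f(0)$.

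Fix a profile. For a voter $u$, put $t=u(a^*)$ and $j=\rank_u(a^*)$. Then $\|u\|_1\ge1+(j-1)t$. With $y=\E[t(j-1)]/s$, this gives $\bar W\ge(1+sy)/m$. By Jensen's inequality, $\E f(j-1)\ge\E[tf(j-1)]\ge sf(y)$. So $1+f(0)$ times the ratio on this profile is at least
\[ \frac{\beta y}m+\frac\beta{ms}+sf(y)\ \ge\ \frac{\beta y}m+2\sqrt{\frac{\beta f(y)}m}\ =\ \frac{\beta y}m+\Big(\rho_0-\frac{\beta y}m\Big)_+\ \ge\ \rho_0. \]

\emph{The negative result.} Fix $0<\varepsilon<1/10$. Let $m$ be large in terms of $\varepsilon$, and let $n$ be large in terms of $m$ and $\varepsilon$. Let $J$ be truthful, ordinal, anonymous and neutral. Then $\Phi$ elects the $j$th candidate of the ballot with a fixed probability $\alpha_j$. Every profile is regular, because the profiles with given rankings form an open set on which $J$ and $L$ are constant. Put
\[ \ell=\lfloor\sqrt m\rfloor,\qquad A=\alpha_2+\dots+\alpha_{\ell+1},\qquad b=1-A+\varepsilon. \]
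Split the candidates other than $m$ into a set $Z$ of size $\ell$ and a set $Y$ of size $m-\ell-1$.

For $1\le k\le\ell$, put $a_k=m^{1/3}\alpha_{k+1}$ and $\sigma=m^{-1/3}\sqrt{b/(a_k+\varepsilon^2)}$. Then
\[ \sqrt{\varepsilon/(2m)}\ \le\ \sigma\ \le\ 2m^{-1/3}/\varepsilon. \]
Consider profiles that converge to the following $0/1$ profile and have the stated rankings.
\begin{itemize}
\item Each of $\lceil\sigma n\rceil$ voters approves $m$ and $k$ members of $Y$, and ranks $m$ in position $k+1$.
\item Each other voter approves one member of $Y$, ranks $Z$ in positions $2,\dots,\ell+1$, and ranks $m$ last.
\end{itemize}
The approvals of $Y$ are dealt. In the next estimates we omit rounding errors. They are $O(1/n)$, with constants depending only on $m$ and $\varepsilon$.

The welfare per voter is $\sigma$ for candidate $m$, at most $(1+\sigma k)/|Y|$ on $Y$, and $0$ on $Z$. By (\ref{eq-structure}), $J$ elects $m$ with probability at most $5/m+\sigma\alpha_{k+1}$. It elects a member of $Z$ with probability at least $(1-\sigma)A-4\ell/m$. So it elects a member of $Y$ with probability at most $1-A+\sigma+4\ell/m$, which is at most $b|Y|/m$ for large $m$. Allowing $1/m$ for the rounding errors, we get
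\[ \ratio(J)\ \le\ \frac6m+\sigma\alpha_{k+1}+\frac b{m\sigma}+\frac{bk}m\ \le\ \frac6m+m^{-2/3}\Big(2\sqrt{b(a_k+\varepsilon^2)}+bkm^{-1/3}\Big). \]

Let $\gamma=\min\{2,\ m^{2/3}(\ratio(J)-6/m)\}$. We may assume $\gamma>0$. Since $\gamma m^{1/3}/b\le2m^{1/3}/\varepsilon\le\ell$, the last display shows that
\[ a_k+\varepsilon^2\ \ge\ \frac{(\gamma-bkm^{-1/3})^2}{4b}\qquad\text{for }1\le k\le\gamma m^{1/3}/b. \]
Sum over these $k$, multiply by $m^{-1/3}$, and compare the right side with an integral:
\[ A+\frac{\varepsilon^2\gamma}b\ \ge\ \frac{\gamma^3}{12b^2}-\frac{\gamma^2m^{-1/3}}{4b}. \]
Here $\varepsilon^2\gamma/b\le2\varepsilon$, and the subtracted term is at most $\varepsilon$ for large $m$. Therefore
\[ \gamma^3\ \le\ 12b^2(A+3\varepsilon)\ =\ 12b^2(1+4\varepsilon-b)\ \le\ \frac{16}9(1+4\varepsilon)^3. \]
As $c_0(1+4\varepsilon)<2$, it follows that $\ratio(J)\le c_0(1+4\varepsilon)m^{-2/3}+6/m$. Lemma~\ref{lem-sym} completes the proof.
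\end{proof}

Theorems~\ref{thm-pos} and \ref{thm-ord} give $r_m/r^{\mathbf O}_m\ge c/c_0-o(1)$, where $c/c_0>1.98$. Thus the advantage of cardinal over ordinal mechanisms, shown in \cite{FM} for three candidates, also holds for all large $m$.

\section{Conclusion}\label{sec-conc}

We have determined the best truthful approximation to range voting up to a constant factor, for every number of voters and candidates. For many voters, the leading constant lies between $2.408$ and $3$. What is its exact value, and do mixed-unilateral mechanisms attain it? Theorem~\ref{thm-structure} is an approximate description of truthful cardinal mechanisms, and an exact counterpart of Gibbard's theorem remains open. Can Lemmas~\ref{lem-shear} and \ref{lem-reflect} be developed into one? Finally, the error term $4/m$ says nothing when $m=3$, although the reflection identity (\ref{eq-reflect}) holds exactly there. Can it be used to find $r_3$?

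\end{document}
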